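\documentclass[a4paper,11pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that planar geodesic spaces\\
have Nagata dimension at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem that planar geodesic metric spaces and
planar graphs have Nagata dimension at most two, with a universal constant.
Each metric annulus is coloured by the parity of a graph distance, and one
rounding formula turns these colourings into a three-colouring of the whole
space. The proof is self-contained. Its only topological input is that a
nowhere vanishing continuous map from a square to the plane has a continuous
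argument. The corresponding result for three-dimensional Hadamard manifolds
follows as well.
\end{abstract}

\bigskip
In~\cite{JL}, J{\o}rgensen and Lang prove that the Nagata dimension of a planar
geodesic space or a planar graph never exceeds two, and that the constant
involved is universal. The same theorem was found independently by Bonamy,
Bousquet, Esperet, Groenland, Pirot and Scott~\cite{B1}. A geodesic metric space
$X$ is {\em planar} if there is a continuous injection
$\phi \colon X \to \R^2$. For a connected graph with unit edges, whose vertices
may have infinite degree, the injection $\phi$ need only be continuous on each
edge. Both proofs start from a covering theorem for metric annuli due to
Fujiwara and Papasoglu~\cite{FP}. That theorem is obtained by constructing fat
theta curves, replacing them by embedded ones, excluding these with the
Jordan--Schoenflies theorem, and passing from inner to ambient metrics through
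nested annuli. The covers of the annuli are then converted into coloured covers
and glued by the Hurewicz theorem of Brodskiy, Dydak, Levin and
Mitra~\cite{BDLM}, which uses the Kolmogorov trick of covering each point
several times. The recent paper~\cite{PS} takes the same route. There are also
much more general theorems on graphs with an excluded minor~\cite{B2, D, L},
with longer proofs.

The purpose of this note is to prove the theorem (Theorem~\ref{thm:planar}
below) without any of these tools. We retain the division into annuli, but both
steps become explicit. In an annulus of width $t$, we join any two points at
distance at most $t$ and colour the resulting graph by the parity of the
distance from a root (Proposition~\ref{pro:annuli}). No inner metric occurs, and
no curve has to be made simple. For the gluing, we round the distance from the
base point down to an even or an odd integer, according to the colour already
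assigned, and reduce modulo three (Theorem~\ref{thm:round}). This formula works
for any number of colours, so it also yields the result of~\cite{JL} on Hadamard
manifolds (Theorem~\ref{thm:hadamard}).

Several of the underlying ideas are known. Slicing by successive distance
functions and building a nonplanar configuration from three distant points goes
back to Klein, Plotkin and Rao~\cite{KPR} and is the strategy
of~\cite{FP, B1}; see also~\cite{CDNRV} for the layers of a breadth-first search.
The alternation of a fine and a coarse scale is taken from~\cite{BDLM, JL}, and
the rounding imitates Lebesgue's brick pattern. Lemma~\ref{lem:k33} is
classical and is proved here only for completeness.

\medskip
Let us fix the terminology. A metric space $(X,d)$ has {\em Nagata dimension at
most $n$ with constant $c$} if, for each $s > 0$, it can be covered by sets of
diameter at most $cs$ in such a way that no closed ball of radius $s$ meets more
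than $n+1$ of them. The asymptotic dimension is then at most $n$ as well. An
{\em $s$-chain} is a finite sequence of points in which consecutive terms are at
distance at most $s$. By an {\em $(m,s,D)$-colouring} of a set $A \subset X$ we
mean a map $A \to \Z/m\Z$ for which every monochromatic $s$-chain in $A$ has
diameter at most $D$. This property persists when $A$ or $s$ is made smaller.

If $X$ has an $(n+1,s,cs)$-colouring for every $s > 0$, then its Nagata
dimension is at most $n$ with constant $2c$. Indeed, take the colouring at scale
$2s$ and call two points equivalent if a monochromatic $2s$-chain joins them.
The classes have diameter at most $2cs$, and a closed $s$-ball meets at most one
class of each colour.

We begin with the gluing step. Up to terminology and constants, the statement is
Theorem~1 in~\cite{JL}, a special case of the Hurewicz theorem in~\cite{BDLM}.

\begin{thm} \label{thm:round}
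Let $f$ be a real $1$-Lipschitz function on a metric space $X$, let $m \ge 1$ be
an integer, and let $c \ge 1$. If\/ $f^{-1}([r,r+t))$ has an
$(m,t,ct)$-colouring whenever $r \in \R$ and $t > 0$, then $X$ has an
$(m+1,s,c's)$-colouring for every $s > 0$, where $c' := c(cm+2) + 2(cm+1)$.
\end{thm}

\begin{proof}
After rescaling $d$ and $f$ we may assume that $s = 1$. Put $D := cm$, and
partition $X$ into the slabs $f^{-1}([km,(k+1)m))$, $k \in \Z$. The hypothesis
with $t = m$ gives an $(m,1,D)$-colouring of each slab with $k$ even. With
$t = D+2 \ge m$, it gives an $(m,D+2,c(D+2))$-colouring of each slab with $k$
odd. Together these define a map $\chi \colon X \to \Z/m\Z$. Set
\[
h(x) := \max\{j \in \Z : j \le f(x),\ j \equiv \chi(x) \bmod m\},
\]
and give $x$ the new colour $h(x) \bmod (m+1)$.

Since $h \le f < h+m$ and $f$ is $1$-Lipschitz, $d(x,y) \le 1$ implies
$|h(x) - h(y)| < m+1$. Thus $h$ is constant along any $1$-chain that is
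monochromatic for the new colouring. Such a chain is therefore monochromatic for
$\chi$ and lies in two consecutive slabs, one even and one odd. Every run of
consecutive terms in the even slab has diameter at most $D$, so we may assume
that the chain meets the odd slab. Deleting the terms in the even slab then
leaves a $(D+2)$-chain in the odd slab, which has diameter at most $c(D+2)$.
Each deleted term is within distance $D+1$ of a remaining one. Hence the
original chain has diameter at most $c(D+2) + 2(D+1) = c'$.
\end{proof}

Planarity will enter through the theorem of van Kampen and Hanani~\cite{vK, H}
that under any continuous map from $K_{3,3}$ to the plane, the images of some
two disjoint edges meet. The paths below may intersect themselves. The quantity
$W$ in the proof is, up to normalisation, the triodic Wu number
(see~\cite{ABMNS}).

\begin{lem} \label{lem:k33}
Let $y_1,y_2,y_3,a,b,z \in \R^2$. For $i = 1,2,3$, let
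$\alpha_i,\beta_i,\gamma_i \colon [0,1] \to \R^2$ be continuous paths from $y_i$
to $a,b,z$, respectively. Then there are $i \ne j$ such that $\alpha_i$ meets
$\beta_j$, or $\gamma_i$ meets $\alpha_j$ or $\beta_j$.
\end{lem}

\begin{proof}
Suppose not. For a path $\sigma$ avoiding a point $p$, let $\theta(\sigma,p)$ be
the increment of a continuous argument of $\sigma - p$. Put
$\eps_{12} = \eps_{23} = \eps_{31} = 1$ and $\eps_{ji} = -\eps_{ij}$. Define
\[
W(\alpha) := \sum_{i \ne j} \eps_{ij}\,\theta(\alpha_i,y_j),
\]
and define $W(\beta)$ and $W(\gamma)$ in the same way. For $i \ne j$, the
vectors $y_i - y_j$ and $y_j - y_i$ are opposite, so
\[
\theta(\alpha_i,y_j) - \theta(\alpha_j,y_i)
\equiv \arg(a - y_j) - \arg(a - y_i) + \pi \pmod{2\pi}.
\]
Adding this for $(i,j) = (1,2),(2,3),(3,1)$ gives
$W(\alpha) \equiv 3\pi \pmod{2\pi}$. In particular, $W(\alpha) \ne 0$.

On the other hand, for $i \ne j$ the map
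$(u,v) \mapsto \alpha_i(u) - \beta_j(v)$ has no zero on $[0,1]^2$ and hence has
a continuous argument. Following the boundary of the square, we find
\[
\theta(\alpha_i,y_j) - \theta(\beta_j,y_i)
= \theta(\alpha_i,b) - \theta(\beta_j,a).
\]
Multiply by $\eps_{ij}$ and sum over all $i \ne j$. The right side cancels,
because $\eps_{ij}$ sums to zero over either index. Thus
$W(\alpha) + W(\beta) = 0$. Likewise $W(\beta) + W(\gamma) = 0$ and
$W(\gamma) + W(\alpha) = 0$. These equations force $W(\alpha) = 0$, a
contradiction.
\end{proof}

Next we colour the annuli. The following takes the place of Lemma~4.4
in~\cite{FP}. All we need from the injection $\phi \colon X \to \R^2$ is that it
is continuous along geodesic segments. This holds for planar graphs too, as a
geodesic segment is contained in finitely many edges.

\begin{pro} \label{pro:annuli}
Let $z$ be a point of a planar geodesic space or planar graph $X$, and put
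$f := d(z,\cdot\,)$. For all $r \in \R$ and $t > 0$, the annulus
$A := f^{-1}([r,r+t))$ has a $(2,t,21t)$-colouring.
\end{pro}

\begin{proof}
Make $A$ the vertex set of a graph by joining distinct points at distance at
most $t$, and let $\rho$ be the combinatorial distance in this graph. Choose a
root in each component, and let $g(x)$ be the $\rho$-distance from $x$ to the
root of its component. We show that $g \bmod 2$ is the required colouring.

Fix a geodesic in $X$ for every edge. Each walk in the graph then traces a path
in $X$, every point of which is within distance $t/2$ of a vertex of the walk.
We first note the following.
\begin{itemize}
\item[(1)] If a geodesic from $y \in A$ to $z$ meets the path traced by a walk,
then $\rho(y,v) \le 2$ for some vertex $v$ of the walk.
\end{itemize}
Indeed, let $p$ be a common point and $v$ a vertex of the walk with
$d(p,v) \le t/2$. Then $f(p) \ge r - t/2$. The point $q$ of the geodesic with
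$f(q) = \max\{f(p),r\}$ belongs to $A$ and satisfies $d(y,q) < t$ and
$d(q,v) \le d(q,p) + d(p,v) \le t$.

Now suppose that a monochromatic $t$-chain $K$ in $A$ has diameter greater than
$21t$. It lies in one component, with root $a$, say. Along $K$, the function $g$
changes by at most one in each step and keeps its parity, so it has a constant
value $n$. Choose $x_1,x_3 \in K$ with $\rho(x_1,x_3) \ge 22$, and a term $x_2$
between them with $\rho(x_1,x_2) = 11$. These three points have mutual
$\rho$-distances at least $11$, and $2n \ge 22$. For each $i$, take a shortest
walk from $x_i$ to $a$, and let $y_i$ be the vertex reached after three steps.
Then
\[
g(y_i) = n-3, \qquad \rho(y_i,y_j) \ge 5 \quad (i \ne j).
\]
Let $P_i$ be the rest of this walk, from $y_i$ to $a$. Let $Q_i$ be the walk
that retraces the three steps from $y_i$ to $x_i$ and then follows $K$ to
$b := x_1$. These walks have the following property.
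\begin{itemize}
\item[(2)] If $i \ne j$, then no vertex $v$ of $P_j$ or $Q_j$ satisfies
$\rho(y_i,v) \le 2$.
\end{itemize}
Such a vertex would have $|g(v) - (n-3)| \le 2$, so it could not belong to $K$.
It would thus lie on the chosen shortest walk from $x_j$ to $a$, whence
$\rho(v,y_j) = |g(v) - (n-3)| \le 2$ and $\rho(y_i,y_j) \le 4$, which is false.

Let $\alpha_i$ and $\beta_i$ be the paths traced by $P_i$ and $Q_i$, and let
$\gamma_i$ be a geodesic from $y_i$ to $z$. Let $i \ne j$. By (1) and~(2),
$\gamma_i$ meets neither $\alpha_j$ nor $\beta_j$. If $\alpha_i$ met $\beta_j$,
there would be vertices $u$ of $P_i$ and $v$ of $Q_j$ with $d(u,v) \le t$, that
is, $\rho(u,v) \le 1$. Then $g(u) \ge g(v) - 1 \ge n-4$, so
$\rho(y_i,u) \le 1$ and $\rho(y_i,v) \le 2$, contrary to~(2). Hence the images
of the nine paths under $\phi$ violate Lemma~\ref{lem:k33}.
\end{proof}

The main theorem, Theorem~2 in~\cite{JL}, now follows with an explicit constant.

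\begin{thm} \label{thm:planar}
If\/ $X$ is a planar geodesic metric space or a planar graph, then $X$ has a
$(3,s,1010s)$-colouring for every $s > 0$. In particular, $X$ has Nagata
dimension at most $2$ with constant $2020$.
\end{thm}

\begin{proof}
By Proposition~\ref{pro:annuli}, the distance function from any point satisfies
the hypothesis of Theorem~\ref{thm:round} with $m = 2$ and $c = 21$. This gives
$c' = 21 \cdot 44 + 2 \cdot 43 = 1010$.
\end{proof}

We close with the application to Hadamard manifolds. The reduction to
horospheres is that of~\cite{JL}, expressed in terms of chains.

\begin{thm} \label{thm:hadamard}
A Hadamard manifold of dimension three has Nagata dimension exactly $3$, with
constant $10^7$.
\end{thm}

\begin{proof}
Let $f$ be a Busemann function on such a manifold $X$; it is $1$-Lipschitz.
Given $r \in \R$ and $t > 0$, put $A := f^{-1}([r,r+t))$ and
$H := f^{-1}\{r - t/2\}$. We use two standard facts (see~\cite{HI} and
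Chapters~II.2 and~II.8 of~\cite{BH}). First, the horosphere $H$ is homeomorphic
to $\R^2$, and its inner metric $d_H \ge d$ is geodesic. Second, the nearest
point projection $\pi$ from $\{f \ge r - t/2\}$ to $H$ is $1$-Lipschitz with
respect to $d$ and moves $x$ by the distance $f(x) - (r - t/2)$.

By Theorem~\ref{thm:planar}, $(H,d_H)$ has a $(3,t,1010t)$-colouring. Give
$x \in A$ the colour of $\pi(x)$. A geodesic of length at most $t$ with
endpoints in $A$ stays in $\{f \ge r - t/2\}$, so $\pi$ takes $t$-chains in $A$
to $t$-chains in $(H,d_H)$. As $\pi$ moves points of $A$ by less than $3t/2$, we
obtain a $(3,t,1013t)$-colouring of $A$. Theorem~\ref{thm:round} with $m = 3$
and $c = 1013$ gives the upper bound, with $2c' < 10^7$. The lower bound holds
because the Nagata dimension is never smaller than the topological
dimension~\cite{LS}.
\end{proof}

The last result of~\cite{JL}, that these manifolds are absolute Lipschitz
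retracts with a universal constant, is deduced there from the statement of
Theorem~\ref{thm:hadamard} and the extension theorem of Lang and
Schlichenmaier (Theorem~1.6 in~\cite{LS}). That deduction is unchanged.

\end{document}
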